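\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{rems}[theorem]{Remarks}

\newcommand\ab{\mathrm{ab}}
\newcommand\eps{\varepsilon}
\newcommand\Frac{\operatorname{Frac}}
\newcommand\BB{\mathcal B}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\pp{\mathfrak{p}}
\newcommand\qq{\mathfrak{q}}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}

\title[Flatness and freeness over the generic base algebra]
{An elementary proof of flatness and freeness over the generic base algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Kassel and Masuoka showed that the free commutative Hopf algebra~$S(t_H)_{\Theta}$
on a Hopf algebra~$H$ is flat over the generic base algebra~$\BB_H$,
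and that it is faithfully flat, or free, for several classes of Hopf algebras.
Their proof combines a number of structure theorems.
We replace these by a single determinant argument, which works because
$S(t_H)_{\Theta}$ remains a domain under extension of scalars.
An example shows that their hypothesis in the pointed case cannot be removed.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives a short, self-contained proof of the flatness and freeness theorems
of Kassel and Masuoka~\cite{KM}.
These concern two commutative algebras attached to a Hopf algebra~$H$:
Takeuchi's free commutative Hopf algebra $A = S(t_H)_{\Theta}$
and its subalgebra $B = \BB_H$, the \emph{generic base algebra} of Aljadeff and Kassel~\cite{AK}.
When $A$ is faithfully flat over~$B$, every fibre of the generic Galois extension of~$B$
is a form of the comodule algebra~$H$; see~\cite[Sect.~1.4]{KM}.

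The results to be proved are Theorems~3.5, 3.6, 3.8, 3.9 and~3.13 of~\cite{KM}.
They say that the $B$-module~$A$ is always \emph{flat} (Theorem~\ref{thm-flat} below),
and that it is
\begin{itemize}
\item[(i)]
a \emph{finitely generated projective generator} for finite-dimensional~$H$
(Theorem~\ref{thm-finite});

\item[(ii)]
\emph{faithfully flat} for cocommutative~$H$ (Theorem~\ref{thm-cocom});

\item[(iii)]
\emph{free} in each of the following cases:
\begin{itemize}
\item[(a)] $H$ is pointed and the kernel of $G(H)_{\ab} \to G(H_{\ab})$ is a torsion group
(Theorem~\ref{thm-pointed});
\item[(b)] $H$ is commutative, or both pointed and cocommutative (Theorem~\ref{thm-com}).
\end{itemize}
\end{itemize}

In~\cite{KM} each case rests on its own general theorem.
Flatness and~(i) come from the Masuoka--Wigner theorem on coideal subalgebras~\cite{MW},
and (ii) from Takeuchi's theorem on Hopf subalgebras of cocommutative Hopf algebras.
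Part~(iii) uses Masuoka's criterion~\cite[Th.~1.3]{Ma}, the cleftness theorem of Doi and
Takeuchi~\cite{DT}, and Kostant's structure theorem.
The sequel~\cite{KM2} quotes these results from~\cite{KM}.

None of these theorems is used here.
Section~\ref{objects} contains the definitions and the few identities we need.
In Section~\ref{reduction} we consider the prime ideals of~$B$ that contain no nonzero
left coideal of~$A$. We show that elements which are linearly independent in the fibre at such a prime
are linearly independent over~$B$: a certain determinant is nonzero because its counit is~$1$,
and it can be cancelled because it lies in a domain.
In Section~\ref{results} it then only remains to check the condition on prime ideals,
except in the commutative case, where a basis is written down directly.
The argument gives projectivity in~(ii), and in~(iii) a basis consisting of
some of the generators~$t_x$.
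Section~\ref{example}, on which nothing else depends,
answers Question~3.12 of~\cite{KM} in the negative.

The closest earlier work is that of Skryabin~\cite[Sect.~1]{Sk},
who extended results of Doraiswamy~\cite{Do} on connected algebraic groups.
The condition on prime ideals, and the way flatness is deduced from it,
are taken from~\cite[Cor.~1.3 and~1.4]{Sk}.
The conclusion of our Lemma~\ref{lem-det} can also be derived from that paper,
which works with Fitting ideals and actions of group functors;
our proof needs neither.
Building a module from a transfinite chain of submodules is a standard device in this subject;
for pointed Hopf algebras it goes back to Radford~\cite{Ra},
and it is treated systematically by Nakamura~\cite{Na} (see also \cite{Ma, Ta2}).
Lemma~\ref{lem-basic} and the second step of the proof of Theorem~\ref{thm-pointed}
reproduce computations of~\cite{KM}.

We work over an arbitrary field~$k$, with $\otimes = \otimes_k$,
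and write $\Delta(x) = x_1 \otimes x_2$ for coproducts, $\eps$ for counits and $S$ for antipodes.
A \emph{left coideal} of a coalgebra~$C$ is a subspace~$V$ with $\Delta(V) \subset C \otimes V$.
We write $G(H)$ for the group of grouplike elements of~$H$, $G(H)_{\ab}$ for its abelianization,
and $H \to H_{\ab}$, $x \mapsto \bar x$, for the largest commutative quotient Hopf algebra of~$H$.
Apart from the construction of~$A$, we use only textbook facts:
Nakayama's lemma and the lying-over theorem~\cite[Prop.~2.8 and Th.~5.10]{AM},
the local finiteness of comodules, and the coradical filtration~\cite[Chap.~5]{Mo}.

\section{The two algebras}\label{objects}

Fix a Hopf algebra~$H$.

\subsection{The algebra $A$}

Let $t_H = \{ t_x \mid x \in H\}$ be a copy of the vector space~$H$,
and $S(t_H)$ its symmetric algebra.
The linear map $x \mapsto t_x$ has a convolution inverse $x \mapsto t^{-1}_x$ with values in
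$\Frac S(t_H)$, and $A = S(t_H)_{\Theta}$ is the subalgebra of this field generated by
the~$t_x$ and the~$t^{-1}_x$.
It is a commutative Hopf algebra, with
\begin{gather*}
\Delta(t_x) = t_{x_1} \otimes t_{x_2} \, , \qquad
\Delta(t^{-1}_x) = t^{-1}_{x_2} \otimes t^{-1}_{x_1} \, , \\
\eps(t_x) = \eps(t^{-1}_x) = \eps(x) \, , \qquad
S(t^{\pm 1}_x) = t^{\mp 1}_x \, .
\end{gather*}
A coalgebra map~$f$ from~$H$ to a commutative Hopf algebra extends uniquely to
a Hopf algebra map on~$A$ with $t_x \mapsto f(x)$.
For this construction see \cite{Ta1} and~\cite[App.~A and~B]{AK}.

For every field extension $K/k$, \emph{the ring $A \otimes K$ is a domain}.
Indeed, it embeds in $(\Frac S(t_H)) \otimes K$, which is a localization of
the polynomial ring $S(t_H) \otimes K$.

\subsection{The algebra $B$}

By definition, $B = \BB_H$ is the subalgebra of~$A$ generated by the elements
\[
\sigma(x,y) = t_{x_1} \, t_{y_1} \, t^{-1}_{x_2 y_2} \, , \qquad
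\sigma^{-1}(x,y) = t_{x_1 y_1} \, t^{-1}_{x_2} \, t^{-1}_{y_2}
\qquad (x,y \in H).
\]
In particular $t_1 = \sigma(1,1)$ is a unit of~$B$, with inverse $\sigma^{-1}(1,1)$.
Let $\pi : A \to H_{\ab}$ be the Hopf algebra map with $\pi(t_x) = \bar x$.
For a subspace $V \subset H$, let $B t_V$ be the $B$-submodule of~$A$
generated by the~$t_v$ with $v \in V$.

\begin{lemma}\label{lem-basic}
We have $\Delta(B) \subset A \otimes B$ and $A = B t_H$.
Moreover, $\pi(b) = \eps(b) 1$ for all $b \in B$.
\end{lemma}

\begin{proof}
The first assertion follows from
\begin{align*}
\Delta(\sigma(x,y)) & = t_{x_1} \, t_{y_1} \, t^{-1}_{x_3 y_3} \otimes \sigma(x_2,y_2) \, , \\
\Delta(\sigma^{-1}(x,y)) & = t_{x_1 y_1} \, t^{-1}_{x_3} \, t^{-1}_{y_3} \otimes \sigma^{-1}(x_2,y_2) \, .
\end{align*}
Next, $B t_H$ contains $B t_1 = B$, and it is closed under products because
\begin{equation}\label{product}
t_x \, t_y = \sigma(x_1,y_1) \, t_{x_2 y_2} \, .
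\end{equation}
It contains each~$t^{-1}_x$, since
\[
t_{S(x_1)} \, \sigma^{-1}(S(x_2), x_3)
= t_{S(x_1)} \, t_{S(x_3) x_4} \, t^{-1}_{S(x_2)} \, t^{-1}_{x_5}
= t_1 \, t^{-1}_x \, .
\]
Hence $B t_H = A$.
Finally, $\pi$ sends both $\sigma(x,y)$ and $\sigma^{-1}(x,y)$ to $\eps(x)\eps(y) 1$,
by the antipode axiom in~$H_{\ab}$.
\end{proof}

\section{Reduction to a condition on prime ideals}\label{reduction}

Call a prime ideal of~$B$ \emph{thin} if it contains no nonzero left coideal of~$A$.
The following lemma is the heart of the proof.

\begin{lemma}\label{lem-det}
Let $U \subset V$ be left coideals of~$H$ with $\dim V/U < \infty$, and put $M = B t_V / B t_U$.
For every thin prime~$\pp$ there are a free $B$-submodule $F \subset M$ and an element
$s \in B \setminus \pp$ such that $sM \subset F$.
\end{lemma}

\begin{proof}
Let $K = \Frac (B/\pp)$ and $\overline M = K \otimes_B M$.
The $B$-module~$M$ is finitely generated.
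Choose $m_1, \ldots, m_n \in M$ whose images $e_1, \ldots, e_n$ form a $K$-basis of~$\overline M$,
and put $F = \sum_i B m_i$.
By Nakayama's lemma $F_{\pp} = M_{\pp}$, so $sM \subset F$ for some $s \notin \pp$.
We show that the~$m_i$ are linearly independent over~$B$.

By Lemma~\ref{lem-basic}, the coproduct of~$A$ maps $B t_U$ into $A \otimes B t_U$
and $B t_V$ into $A \otimes B t_V$. It therefore induces maps
\[
\varphi : B \to A \otimes B \to A \otimes K
\quad\text{and}\quad
\psi : M \to A \otimes M \to A \otimes \overline M \, ,
\]
and these satisfy $\psi(bm) = \varphi(b) \psi(m)$.
The map~$\varphi$ is injective.
Indeed, if $\varphi(b) = 0$, then $\Delta(b) \in A \otimes \pp$;
so $\pp$ contains $\{ (f \otimes \id)\Delta(b) \mid f \in A^* \}$,
which is the left coideal generated by~$b$, and $b = 0$ because $\pp$ is thin.

The elements $1 \otimes e_j$ form a basis of $A \otimes \overline M$ over the domain $A \otimes K$.
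Write
\[
\psi(m_i) = \sum_j r_{ij} \, (1 \otimes e_j) \qquad (r_{ij} \in A \otimes K).
\]
By the counit axiom, the algebra map $\eps \otimes \id : A \otimes K \to K$ sends $(r_{ij})$
to the identity matrix. Hence $\det(r_{ij}) \neq 0$, and the $\psi(m_i)$ are
linearly independent over $A \otimes K$.
Now a relation $\sum_i b_i m_i = 0$ gives $\sum_i \varphi(b_i) \psi(m_i) = 0$.
So all $\varphi(b_i)$ vanish, and so do all~$b_i$.
\end{proof}

\begin{prop}\label{prop-sum}
Suppose that all maximal ideals of~$B$ are thin.

(a) The $B$-module~$A$ is a direct sum of finitely generated projective modules,
one of which is~$B$. In particular, it is a projective generator and is faithfully flat.

(b) If in addition $H$ is pointed, then some of the elements~$t_x$ form a $B$-basis of~$A$.
\end{prop}

\begin{proof}
Every module~$M$ as in Lemma~\ref{lem-det} is projective.
Indeed, the elements~$s$ obtained for the various maximal ideals generate the unit ideal,
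so there is a finite sum $\sum_j c_j s_j = 1$ with $c_j \in B$, $s_j M \subset F_j \subset M$
and $F_j$ free.
The maps $m \mapsto (s_j m)_j$ and $(f_j)_j \mapsto \sum_j c_j f_j$
exhibit~$M$ as a direct summand of $\bigoplus_j F_j$.

Every nonzero comodule contains a simple one, and simple comodules are finite-dimensional.
So $H$ is the union of a well-ordered chain of left coideals~$V_i$
in which $V_0 = 0$, $V_1 = k1$, each $V_{i+1}/V_i$ is a simple $H$-comodule,
and unions are taken at limit ordinals.
Each quotient $B t_{V_{i+1}} / B t_{V_i}$ is projective, so we can write
\[
B t_{V_{i+1}} = B t_{V_i} \oplus P_i
\]
with $P_i$ finitely generated projective and $P_0 = B t_1 = B$.
By transfinite induction, $A = B t_H = \bigoplus_i P_i$. This proves~(a).

If $H$ is pointed, its simple comodules are one-dimensional, so $V_{i+1} = V_i \oplus k v$
for some~$v$ depending on~$i$. The quotient $B t_{V_{i+1}} / B t_{V_i}$ is then generated by the class of~$t_v$.
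Being projective over a domain, it is torsion-free, so it is zero or free on that class.
Taking $P_i = 0$ or $P_i = B t_v$ accordingly, we obtain~(b).
\end{proof}

To recognize thin primes we use one observation.
Let $W$ be a nonzero left coideal of~$A$.
The counit does not vanish on~$W$, because $w = w_1 \eps(w_2)$.
Hence there is $w \in W$ with $\eps(w) = 1$, that is,
\begin{equation}\label{one}
1 = S(w_1) \, w_2 \, .
\end{equation}
In particular $AW = A$, so $W$ lies in no proper ideal of~$A$. This proves:

\begin{lemma}\label{lem-thin}
For every prime ideal~$\qq$ of~$A$, the prime ideal $\qq \cap B$ is thin.
\end{lemma}

\section{The flatness and freeness theorems}\label{results}

\subsection{Flatness}

We begin with the statement that needs no hypothesis on~$H$.

\begin{theorem}\label{thm-flat}
The algebra~$A$ is flat over~$B$.
\end{theorem}

\begin{proof}
Let $\qq$ be a prime ideal of~$A$ and $\pp = \qq \cap B$.
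By Lemmas~\ref{lem-thin} and~\ref{lem-det}, the $B_{\pp}$-module $(B t_V)_{\pp}$ is free
for every finite-dimensional left coideal~$V$ of~$H$.
The directed union of these modules is~$A_{\pp}$, which is therefore flat over~$B$.
So is its localization~$A_{\qq}$. As this holds for all~$\qq$, the algebra~$A$ is flat over~$B$.
\end{proof}

\subsection{Faithful flatness}

In the next two cases the hypothesis of Proposition~\ref{prop-sum} is immediate.

\begin{theorem}\label{thm-finite}
If $\dim H < \infty$, then $B$ is Noetherian and
$A$ is a finitely generated projective generator as a $B$-module.
\end{theorem}

\begin{proof}
The algebra~$B$ is finitely generated, hence Noetherian,
and $A = B t_H$ is a finitely generated $B$-module.
By lying-over, every prime ideal of~$B$ is the contraction of a prime ideal of~$A$,
and is thus thin. Apply Proposition~\ref{prop-sum}\,(a).
\end{proof}

\begin{theorem}\label{thm-cocom}
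If $H$ is cocommutative, then all prime ideals of~$B$ are thin.
Hence $A$ is a projective generator as a $B$-module, and is faithfully flat.
\end{theorem}

\begin{proof}
Here $A$ is cocommutative, and its antipode exchanges $\sigma(x,y)$ and $\sigma^{-1}(x,y)$,
so that $S(B) \subset B$.
A nonzero left coideal $W \subset B$ then satisfies $\Delta(W) \subset W \otimes W$,
and \eqref{one} gives $1 \in S(W) W \subset BW$.
So $W$ lies in no proper ideal of~$B$, and Proposition~\ref{prop-sum}\,(a) applies.
\end{proof}

\subsection{Freeness}

We turn to pointed Hopf algebras.

\begin{theorem}\label{thm-pointed}
Suppose that $H$ is pointed and that the kernel of the natural map
$G(H)_{\ab} \to G(H_{\ab})$ is a torsion group. Then $A$ is free over~$B$.
\end{theorem}

\begin{proof}
Let $G = G(H)$, and let $\Gamma \subset A$ be the group of Laurent monomials in the~$t_g$ ($g \in G$).
Its elements are grouplike and linearly independent.
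The two steps below show that every nonzero left coideal contained in~$B$ contains a unit of~$B$.
So all primes are thin, and Proposition~\ref{prop-sum}\,(b) applies.

\emph{Step 1. Every nonzero left coideal~$W$ of~$A$ meets~$\Gamma$.}
The coradical filtration $(H_n)$ exhausts~$H$ and satisfies $H_0 = kG$ and
$\Delta(H_n) \subset \sum_i H_i \otimes H_{n-i}$.
Let $A_n$ be the span of the products $t^{\pm 1}_{y} \cdots t^{\pm 1}_{z}$
with $y \in H_i, \ldots, z \in H_j$ and $i + \cdots + j \leq n$, and let $A_{-1} = 0$.
Then $A = \bigcup_n A_n$, $A_0 = k\Gamma$, and
\[
\Delta(A_n) \subset \sum_i A_i \otimes A_{n-i} \subset A_{n-1} \otimes A + A \otimes A_0 \, .
\]
Take $0 \neq w \in W$, say $w \in A_n \setminus A_{n-1}$,
and a linear form~$f$ on~$A$ with $f(A_{n-1}) = 0$ and $f(w) = 1$.
Then $f(w_1) w_2$ lies in $W \cap k\Gamma$ and has counit~$1$.
Write it as $\sum c_{\gamma} \gamma$.
Its coproduct $\sum c_{\gamma} \, \gamma \otimes \gamma$ lies in $A \otimes W$,
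so $W$ contains every~$\gamma$ with $c_{\gamma} \neq 0$.

\emph{Step 2. Every $\gamma \in \Gamma \cap B$ is a unit of~$B$.}
Let $\Gamma_0 \subset \Gamma$ be the subgroup generated by the elements
$\sigma(g,h) = t_g t_h t_{gh}^{-1}$ ($g,h \in G$); it consists of units of~$B$.
The map $g \mapsto t_g \Gamma_0$ is a homomorphism from~$G$ onto the abelian group $\Gamma/\Gamma_0$,
so $\gamma \in t_g \Gamma_0$ for some $g \in G$.
By Lemma~\ref{lem-basic}, $\pi$ sends $\gamma$ and $\Gamma_0$ to~$1$, whence $\bar g = 1$.
By hypothesis, $g^N \in [G,G]$ for some $N \geq 1$.
Then $\gamma^N \in \Gamma_0$, so $\gamma$ is a unit of~$B$.
\end{proof}

\begin{theorem}\label{thm-com}
The algebra~$A$ is free over~$B$ when $H$ is commutative,
and also when $H$ is pointed and cocommutative.
\end{theorem}

\begin{proof}
The second case follows from Theorem~\ref{thm-cocom} and Proposition~\ref{prop-sum}\,(b).

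Let $H$ be commutative, so that $H_{\ab} = H$.
By Lemma~\ref{lem-basic}, the $B$-linear map $B \otimes H \to A$, $b \otimes x \mapsto b t_x$,
is surjective, and $(\id \otimes \pi) \Delta$ sends $b t_x$ to $b t_{x_1} \otimes x_2$.
The endomorphism $a \otimes y \mapsto a t^{-1}_{y_1} \otimes y_2$ of $A \otimes H$
sends the latter element to $b \otimes x$.
So $B \otimes H \to A$ is also injective.
\end{proof}

\begin{rems}
(a) The hypothesis of Proposition~\ref{prop-sum} is necessary for faithful flatness:
if $A$ is faithfully flat over~$B$, every prime ideal of~$B$ is a contraction,
and Lemma~\ref{lem-thin} applies.

(b) As in~\cite[Sect.~3]{KM}, we have worked with the trivial cocycle.
The algebra~$\BB_H^{\alpha}$ attached to an invertible two-cocycle~$\alpha$ equals~$\BB_L$,
where $L$ is the deformation of~$H$ by~$\alpha$; see \cite[Prop.~2.1]{KM}.
\end{rems}

\section{A pointed example without faithful flatness}\label{example}

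Question~3.12 of~\cite{KM} asks whether, for $H$ pointed and $h \in G(H)$,
the condition $t_h \in B$ forces $t_h^{-1} \in B$.
That would make the torsion hypothesis in Theorem~\ref{thm-pointed} superfluous.

Assume that $\operatorname{char} k \neq 2$.
Let $H$ be generated by an invertible grouplike element~$g$ and an element~$u$, with
\[
gu = -ug \, , \qquad u^2 = g^2 - 1 \, , \qquad \Delta(u) = 1 \otimes u + u \otimes g \, .
\]
This pointed Hopf algebra is the quotient of the Ore extension defined by the first relation
by the central skew-primitive element $u^2 - g^2 + 1$.
The elements $g^m u^e$ ($m \in \ZZ$, $e \in \{0,1\}$) form a basis.

\begin{prop}
For this Hopf algebra, $t_{g^{-2}}$ lies in~$B$ but its inverse does not.
In particular, $A$ is not faithfully flat over~$B$.
\end{prop}

\begin{proof}
The product $t_{g^2} \, t_{g^{-2}} = t_1 \, \sigma(g^2,g^{-2})$ is a unit of~$B$,
so it suffices to show that $t_{g^2}^{-1} \in B$ and $t_{g^2} \notin B$.
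Since $\sigma(1,x) = \sigma(x,1) = \eps(x) t_1$, formula~\eqref{product} gives
\begin{align*}
2 \, t_g t_u = t_g t_u + t_u t_g & = \bigl( \sigma(g,u) + \sigma(u,g) \bigr) \, t_{g^2} \, , \\
t_u^2 & = t_1 (t_{g^2} - t_1) + \sigma(u,u) \, t_{g^2} \, .
\end{align*}
By the first equation, $B$ contains
$(t_g t_u / t_{g^2})^2 \, \sigma^{-1}(g,g) = t_u^2 / t_{g^2}$.
By the second, it then contains $t_1^2 / t_{g^2}$, and hence $t_{g^2}^{-1}$.

Let $\lambda : A \to k[z, z^{-1}]$, with $z$ grouplike, be induced by the coalgebra map
$g^m \mapsto z^m$, $g^m u \mapsto 0$.
For $x = g^m u^e$ and $y = g^n u^f$ we have $xy = \pm g^{m+n} u^{e+f}$ and
\[
\lambda(\sigma(x,y)) = z^{m+n} \, \lambda(t^{-1}_{xy}) \, , \qquad
\lambda(\sigma^{-1}(x,y)) = z^{-m-n-e-f} \, \lambda(t_{xy}) \, .
\]
Each of these is $1$, $0$ or $\pm(1 - z^{-2})$, according as $e+f$ is $0$, $1$ or~$2$.
So $\lambda(B) \subset k[z^{-1}]$, whereas $\lambda(t_{g^2}) = z^2$.

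Thus $t_{g^{-2}}$ generates a proper ideal of~$B$ whose extension to~$A$ is the unit ideal,
which excludes faithful flatness.
\end{proof}

\end{document}
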